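\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\asum}{\sideset{}{^{\ast}}\sum}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tr}{\widetilde{r}}

\begin{document}

\title{A short proof of the power saving for sums of two Chen primes}
\author{Claude}
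\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Grimmelt and Ter\"av\"ainen that only $O(N^{1-\delta})$ integers $m\le N$ with $m\equiv 4\pmod 6$ fail to be a sum of two Chen primes.

The main point is to replace Chen's minorant by its major arc approximant before the small primes are sifted. The approximant then has to be evaluated only on rough numbers, and elsewhere the triangle inequality suffices. One Brun--Hooley weight does all the remaining sieving, and one argument covers the cases with and without an exceptional zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the binary Goldbach problem for \emph{Chen primes}, the primes $p$ for which $p+2$ is a prime or a product of two primes. Chen~\cite{chen} proved that there are infinitely many of them. For ordinary primes, Montgomery and Vaughan~\cite{mv} proved that Goldbach's conjecture has $O(N^{1-\delta})$ exceptions up to $N$. Grimmelt and Ter\"av\"ainen~\cite{GT} obtained the following common strengthening.

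\begin{theorem}\label{MT}
For some $\delta>0$, the number of positive integers $m\le N$ with $m\equiv 4\pmod 6$ that are not a sum of two Chen primes is $O(N^{1-\delta})$. The exponent $\delta$ and the implied constant are effectively computable.
\end{theorem}

Our purpose is to give a simpler proof. Beyond elementary prime number theory, it quotes only the linear sieve, Gallagher's prime number theorem, Vaughan's identity with the usual estimate for geometric sums, and two textbook consequences of the large sieve. No result of~\cite{GT} is used.

\subsection{Previous works}

Consider representations $m=p_1+p_2$ in which $p_i+2$ has at most $k_i$ prime factors. Exceptional sets of size $O_A(N(\log N)^{-A})$ were obtained by Tolev~\cite{tolev} for $(k_1,k_2)=(5,7)$, by Meng~\cite{meng} for $(3,\infty)$, and by Matom\"aki~\cite{matomaki} for $(2,7)$. Matom\"aki and Shao~\cite{MS} treated sums of three Chen primes by transference. Grimmelt and Ter\"av\"ainen reached a power saving first for $(2,3)$ in~\cite{GT0} and then for $(2,2)$ in~\cite{GT}. The latter is the only earlier proof of Theorem~\ref{MT} that we know of.

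The classical exceptional set is surveyed in~\cite{BG}. Recent preprints announce the exponent $7/12+\varepsilon$ for it~\cite{PA}, and a zero-free half-plane for all Dirichlet $L$-functions~\cite{QRH}. We rely on neither.

\subsection{Background and strategy}

We first describe the proof informally.

\subsubsection{Non-negative models}
Chen's minorant takes negative values, so it cannot be inserted for both summands at once. We adopt the remedy of~\cite{grimmelt,GT}. Let $z$ be a small power of $N$, let $\rho$ be the indicator of those $n\asymp N$ for which $n(n+2)$ has no prime factor below $z$, and let $h\le\rho$ be the indicator of the Chen primes among them. Suppose that
\begin{equation}\label{eq:goal}
h\ge c\rho-\Delta+G,
\end{equation}
where $c>0$, the function $\Delta\ge0$ has $\Delta*\rho$ much smaller than $c^2\rho*\rho$, and the Fourier transform of $G$ saves a power of $N$. Two applications of~\eqref{eq:goal} give $h*h\gtrsim c\,\rho*h\gtrsim c^2\rho*\rho$ outside a power-saving exceptional set. Our simplification lies in the proof of~\eqref{eq:goal}.

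\subsubsection{Approximating before pre-sieving}
Let $X(n)$ count the primes below $z$ that divide $n(n+2)$, and let $\Omega\ge0$ be a sieve weight that equals $1$ when $X=0$. Apart from a sparse set of $n$,
\[
h(n)\ge\Omega(n)\bigl(g_1(n)-g_2(n+2)-X(n)\1_{n\text{ prime}}\bigr),
\]
where $g_1$ and $g_2$ are the two parts of Chen's minorant, built from the primes $p\ge z$ only. We replace $g_1$, $g_2$ and the prime indicator by their major arc parts, using denominators up to about $R$. Since $R$ is much larger than the level of $\Omega$, the factors $\Omega$ and $X$ play no role in this step.

Each major arc part is a sum over Dirichlet characters. We bound each term by the triangle inequality, losing a factor $2$ for every prime $p\le R$ that divides $n(n+2)$. By itself this bound is too large on average by a power of $\log N$, which Gallagher's theorem cannot recover. But it is multiplied by $\Omega$, which is concentrated on $X=0$, and then only a power of $\log N/\log z$ is lost. Gallagher's theorem does recover that.

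For the same reason the main term has to be evaluated only where $X=0$. Denominators with a prime factor $p\ge z$ go into $G$. The other denominators contribute the constant from Chen's theorem times a sum of positive terms.

\subsubsection{The exceptional zero}
An exceptional zero multiplies the density of the primes by a periodic factor $\kappa(n)$. As observed in~\cite{GT}, one has to avoid those $n$ with $\kappa(n+2)>\kappa(n)$. We put each summand in a single residue class $a$. Then $\kappa(a)$ is a constant that multiplies both $c\rho$ and $\Delta$ in~\eqref{eq:goal}, and the only extra work is to choose the class.

\subsubsection{Comparison and credits}
The following parts of~\cite{GT} are no longer needed:
\begin{itemize}
\item the smoothed majorant $H_R$ and Henriot's correlation bound;
\item the Gallagher-type and minor arc estimates for rough numbers, and the passage between two roughness levels;
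\item the asymptotic evaluation of four correlated beta sieves;
\item well-factorable weights and the vector sieve;
\item Weil's bound and the second chain of estimates for the exceptional case.
\end{itemize}
We also prove the required type I and II minor arc estimates instead of quoting them.

Besides the scheme~\eqref{eq:goal}, we take from~\cite{GT} the division into pre-sieve and main-sieve, the use of a convolution kernel to extract the major arcs, and the application of Gallagher's theorem to the resulting character expansion. That part of their work builds on Green's~\cite{green}. Separating large conductors to gain a power follows Drappeau~\cite{drappeau} and~\cite{GT}. The arrangement of the Cauchy--Schwarz inequality in Lemma~\ref{le:minor} comes from Mikawa~\cite{mikawa} and Matom\"aki~\cite{matomaki}, and the factorisation of sieve moduli is Iwaniec's~\cite{iwaniec}. We use Chen's weights essentially as in~\cite[Chapter 10]{nathanson}, with the cutoff just below $N^{1/3}$ from~\cite{MS}. The weight $\Omega$ is the Brun--Hooley sieve~\cite{hooley,FH}. Turning it into a minorant by the factor $1-X$ is a device of Selberg~\cite{selberg}.

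\section{Notation and structure}

\subsection{Notation}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. Ramanujan's sum is $c_q(n)$. Additive and Dirichlet convolution are $*$ and $\star$, and $n\sim A$ means $A/2<n\le A$. An integer is \emph{$z$-rough} if all its prime factors are at least $z$. The letter $J$ always denotes an interval. A starred sum runs over primitive characters or reduced residues, and $\chi_0$ is the character of conductor $1$. For finitely supported $g\colon\Z\to\mathbb C$ put
\[
\widehat g(\alpha)=\sum_n g(n)e(-\alpha n),\qquad \|g\|^\wedge=\sup_\alpha|\widehat g(\alpha)|.
\]
The mean of a periodic function is denoted by $\E$, and its mean over the reduced classes modulo a period by $\E^*$. Neither depends on the period chosen.

\subsection{Choices of parameters}

A small absolute constant $\eta>0$ is fixed in Proposition~\ref{pr:chen}. We then take a large even integer $s$, and finally let $N$ be large in terms of $s$. \emph{Implied constants do not depend on $s$}, while $o(1)$ refers to $N\to\infty$ with $s$ fixed. All estimates are effective.

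The other parameters depend on a possible exceptional zero. We quote the Landau--Page theorem and Gallagher's theorem~\cite{gallagher} from~\cite[Lemmas 4.1 and 4.3]{mv}.

\begin{lemma}[Gallagher]\label{le:gal}
There are effective absolute constants $c_1,c_2\in(0,1)$ with the following properties. For $Q\ge3$, at most one primitive character of conductor at most $Q$ has an $L$-function with a real zero $\tbeta\ge1-c_1/\log Q$. Such a character $\tchi$ is quadratic, the zero is unique, and the conductor $\tr$ satisfies $1-\tbeta\gg\tr^{-1/2}(\log\tr)^{-2}$.

Put $\xi_{\chi_0}(t)=1$, $\xi_{\tchi}(t)=-t^{\tbeta-1}$, and $\xi_\chi(t)=0$ for all other $\chi$. If $\exp(\sqrt{\log x})\le Q\le x^{c_2}$, then
\[
\asum_{\cond\chi\le Q}\ \max_{J\subset[1,x]}\frac1{|J|+x/Q}\Bigl|\sum_{p\in J}\chi(p)\log p-\sum_{n\in J}\xi_\chi(n)\Bigr|\ll\exp\Bigl(-c_2\frac{\log x}{\log Q}\Bigr).
\]
When $\tchi$ exists, the right side may be multiplied by $(1-\tbeta)\log Q$.
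\end{lemma}

We always take $Q=N^{1/s}$. If $\tchi$ exists and $\tr\le N^{1/s^5}$, we are in the \emph{exceptional case} and put $u=s^4$. Otherwise we put $u=s^8$ and reset $\tchi=0$, $\tr=1$, $\tbeta=0$. In both cases let
\begin{gather*}
z=N^{1/u},\qquad R=z^{s^2},\qquad P=R^s,\qquad H=\lfloor N/R^2\rfloor,\\
y=N^{1/3-\eta},\qquad D=N^{1/2-\eta},\qquad \epsilon=e^{-c_2s/8},\qquad r=6\tr.
\end{gather*}
Then $P\le Q$ and $r\le z^{1/10}$. Outside the exceptional case $P=N^{1/s^5}$, so $\xi_\chi=0$ for all primitive $\chi\ne\chi_0$ of conductor at most $P$. Note also that $2^{-s}\le\epsilon$, and that $\epsilon u^8\to0$ as $s\to\infty$.

Put $\kappa(n)=1-\tchi(n)N^{\tbeta-1}$ and $\kappa_0=1-N^{\tbeta-1}$. Then
\begin{equation}\label{eq:kappa}
2\ge\kappa(n)\ge\kappa_0\gg\min\{1,(1-\tbeta)\log N\}\gg1/r.
\end{equation}
A residue class $a$ modulo $r$ is \emph{good} if $(a(a+2),r)=1$ and $\kappa(a+2)\le\kappa(a)$. We write $\1_a$ for its indicator.

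\subsection{Sieve definitions}

A function on $\Z$ has \emph{level} $L$ if it is a finite sum of functions that each have a period at most $L$. A product of functions of levels $L$ and $L'$ has level $LL'$. Put
\[
\Pi=\prod_{p<z,\ p\nmid r}p,\qquad X(n)=\#\{p\mid\Pi:\ p\mid n(n+2)\},\qquad W_\pm(n)=\#\{p\le R:\ p\mid n(n\pm2)\}.
\]

\begin{definition}[Pre-sieve]
For $j\ge1$, the \emph{$j$th block} consists of the primes $p\mid\Pi$ with $z^{2^{-j}}\le p<z^{2^{1-j}}$. Let $X_j(n)$ count those that divide $n(n+2)$, and set
\[
\Omega_j(n)=\sum_{0\le i\le sj}(-1)^i\binom{X_j(n)}i,\qquad \Omega(n)=\prod_{j\ge1}\Omega_j(n).
\]
\end{definition}

Since $sj$ is even, $\Omega_j=\binom{X_j-1}{sj}$ whenever $X_j\ge1$. Hence
\begin{equation}\label{eq:Omega}
\Omega_j=1\ \text{ if }X_j=0,\qquad \Omega_j=0\ \text{ if }1\le X_j\le sj,\qquad 0\le\Omega_j\le2^{X_j}.
\end{equation}
The function $\binom{X_j}i$ has level $z^{2^{1-j}i}$. As $\sum_jj2^{1-j}=4$, it follows that $\Omega$ has level $z^{4s}$.

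\begin{definition}[Main-sieves]\label{def:main}
A \emph{main-sieve} is a function $\theta(n)=\sum_{d\mid n}\lambda(d)$ with $-1\le\lambda\le1$ such that each $d$ in the support of $\lambda$ is squarefree and $z$-rough and, for every $S\in[y,D]$, has a factorisation $d=vw$ with $v\le S$ and $w\le D/S$. We put
\[
\cV(\theta)=\sum_d\frac{\lambda(d)}{\varphi(d)}=\E^*_n\,\theta(n\pm2).
\]
\end{definition}

Finally, let $I=(N/3,2N/3]$. For a good class $a$ define
\[
\rho_a=\1_I\1_a\1_{X=0},\qquad h_a(n)=\rho_a(n)\1_{n\text{ is a Chen prime}}.
\]
The part of $\Delta$ in~\eqref{eq:goal} will be played by a \emph{defect on $a$}, by which we mean a function
\begin{equation}\label{eq:defect}
\Delta_a=\1_I\1_a\,\Omega\,(\epsilon+X)E,\qquad\text{where $E\ge0$ has level $R^2$ and $E\ll u^22^{W_+}$ on $\Z$.}
\end{equation}

\subsection{Approximations}

We write $g\approx g'$ if $\|g-g'\|^\wedge\le N^{1+o(1)}/z$.

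\begin{lemma}\label{le:parseval}
If $G\approx0$ and $|h|\le\1_I$, then $|G*h(m)|\le Nz^{-1/2}$ for all but $N^{1+o(1)}/z$ integers $m$.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_m|G*h(m)|^2\le(\|G\|^\wedge)^2N\le N^{3+o(1)}/z^2$.
\end{proof}

A function $\sigma$ of level $L$ has an expansion $\sigma(n)=\sum_\omega\sigma_\omega e(\omega n)$, where $\omega$ runs over the fractions modulo $1$ of denominator at most $L$, and $|\sigma_\omega|\le\E|\sigma|$.

\begin{lemma}[Functions of low level]\label{le:level}
Let $\sigma$ have level $L$, and let $J\subset[0,N]$.
\begin{enumerate}
\item[(i)] For finitely supported $g$ we have $\|\1_J\sigma g\|^\wedge\ll L^2(\log N)(\E|\sigma|)\|g\|^\wedge$.
\item[(ii)] If $\omega_0$ is a fraction of denominator at most $L$ nearest to $\alpha$, then
\[
\widehat{\1_J\sigma}(\alpha)=\sigma_{\omega_0}\widehat{\1_J}(\alpha-\omega_0)+O\bigl(L^4\max_\omega|\sigma_\omega|\bigr).
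\]
In particular $\sum_{n\in J}\sigma(n)=|J|\,\E\sigma+O(L^4\E|\sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $L^2$ fractions $\omega$, and they are $L^{-2}$-separated. Multiplication by $e(\omega n)$ preserves $\|\cdot\|^\wedge$, and multiplication by $\1_J$ increases it by a factor at most $\int_0^1|\widehat{\1_J}|\ll\log N$. This gives (i). For (ii), use $\widehat{\1_J}(\alpha-\omega)\ll L^2$ for $\omega\ne\omega_0$.
\end{proof}

\subsection{Structure}

Section~\ref{sec:chen} constructs the minorant, and Section~\ref{sec:fourier} replaces its components by their major arc parts. Section~\ref{sec:additive} shows that defects are harmless in the additive problem. Section~\ref{sec:model} evaluates the major arc parts and proves Proposition~\ref{pr:model}, the precise form of~\eqref{eq:goal}. Theorem~\ref{MT} is deduced in Section~\ref{sec:final}.

\section{Chen's sieve with a single pre-sieve}\label{sec:chen}

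\subsection{The linear sieve}

Let $z<w\le U$. Let $\mathcal D^+$ (respectively $\mathcal D^-$) consist of $1$ and all products $p_1\cdots p_k$ with $w>p_1>\dots>p_k\ge z$ such that $p_1\cdots p_{j-1}p_j^3<U$ for every odd (respectively even) $j\le k$. Put $\theta^\pm_{U,w}(n)=\sum_{d\mid n,\,d\in\mathcal D^\pm}\mu(d)$. The linear sieve~\cite[Theorem 11.12 and Section 12.1]{cribro}, combined with Mertens' theorem, states that
\[
\theta^-_{U,w}(n)\le\1_{n\text{ has no prime factor in }[z,w)}\le\theta^+_{U,w}(n)
\]
and that, uniformly in $t=\log U/\log w$,
\begin{equation}\label{eq:linear}
\begin{aligned}
\cV(\theta^+_{U,w})&\le\bigl(2e^\gamma+o(1)\bigr)\frac{\log z}{\log U}&&(1\le t\le3),\\
\cV(\theta^-_{U,w})&\ge\bigl(2e^\gamma\log(t-1)-o(1)\bigr)\frac{\log z}{\log U}&&(2\le t\le4).
\end{aligned}
\end{equation}

In these ranges of $t$, the following holds for all $U_1,U_2\ge1$ with $U_1U_2=U$:
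\begin{equation}\label{eq:factor}
\text{every $d\in\mathcal D^\pm$ can be written as $d_1d_2$ with $d_1\le U_1$ and $d_2\le U_2$.}
\end{equation}
Indeed, the defining conditions give $p_1\cdots p_{j-1}p_j^2\le U$ for every $j$. Assign $p_1,p_2,\dots$ in turn to one of the two factors. If $p_j$ fitted into neither, we would have $p_1\cdots p_{j-1}p_j^2>U_1U_2$.

\subsection{Construction of the minorant}

Let $f_1$ and $f_2$ vanish outside $(N/4,N]$, and on this interval let
\[
f_1(n)=\1_{n\text{ prime}},\qquad f_2(n)=\tfrac14\#\{(p_1,p_2,p_3):\ p_1p_2p_3=n,\ p_1\ge N^{1/8},\ p_2,p_3\ge y\}.
\]
Their densities will turn out to be about $\fd_i/\log N$, where
\begin{equation}\label{eq:d2}
\fd_1=1,\qquad \fd_2=\frac14\iint_{\substack{v_1\ge1/8,\ v_2\ge1/3-\eta\\ 1-v_1-v_2\ge1/3-\eta}}\frac{\dd v_1\dd v_2}{v_1v_2(1-v_1-v_2)}.
\end{equation}
Let $\mathcal B$ be the set of $n\in I$ with $p^2\mid n+2$ for some $p\ge N^{1/8}$. It has $O(N^{7/8})$ elements, so $\1_{\mathcal B}\approx0$.

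\begin{proposition}[Chen's minorant]\label{pr:chen}
If $\eta$ is a small enough absolute constant, there are main-sieves $\theta_1,\theta_2$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\cV(\theta_2)\ge0$ and $\cV(\theta_1)-\fd_2\cV(\theta_2)\ge1/(20u)$.
\item[(ii)] Put $g_1(n)=f_1(n)\theta_1(n+2)$, $g_2(n)=f_2(n)\theta_2(n-2)$ and $g_3=f_1$. If $n\in I$ lies in a good class $a$, then
\[
h_a(n)+\1_{\mathcal B}(n)\ge\Omega(n)\bigl(g_1(n)-g_2(n+2)-X(n)g_3(n)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
With $w=N^{1/8}$, take
\[
\theta_1(n)=\theta^-_{D,w}(n)-\frac12\sum_{\substack{w\le p<y\\p\mid n}}\theta^+_{D/p,w}(n),\qquad \theta_2=\theta^+_{D,N^{1/6}}.
\]
These are main-sieves by~\eqref{eq:factor}. For a modulus $pd$ arising from the sum over $p$, use $U_1=S/p$ and $U_2=D/S$, and attach $p$ to the first factor.

(i) By~\eqref{eq:linear} we have $0\le u\cV(\theta_2)\le4e^\gamma+O(\eta)$ and
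\[
u\cV(\theta_1)\ge4e^\gamma\Bigl(\log3-\frac12\int_{1/8}^{1/3}\frac{\dd v}{v(1-2v)}\Bigr)-O(\eta)=4e^\gamma\cdot\frac12\log\frac32-O(\eta).
\]
Integrating over $v_2$ and using the tangent line bound $\log(2-3v)\le\log\frac32+\frac13-2v$, we find
\[
\fd_2+O(\eta)=\frac12\int_{1/8}^{1/3}\frac{\log(2-3v)}{v(1-v)}\dd v\le\frac12\Bigl(\log\frac32+\frac13\Bigr)\log\frac72-\log\frac{21}{16}<0.191.
\]
Since $\frac12\log\frac32>0.202$ and $4e^\gamma\cdot0.011>1/20$, part (i) follows.

(ii) We have $\theta_1\le1$ and $\theta_2\ge0$, so $g_1(n)-g_2(n+2)\le f_1(n)$. This settles the case $X(n)\ge1$. If $X(n)=0$, then $\Omega(n)=1$, and the same bound suffices unless $n$ is a prime outside $\mathcal B$ and $n+2$ has at least three prime factors. For such $n$ we have $\theta_2(n)=1$, and we must show that $\theta_1(n+2)\le f_2(n+2)$.

We may assume $\theta_1(n+2)>0$. Then $n+2$ is $w$-rough, hence squarefree, and it has $k\le1$ prime factors below $y$. Since $wy^3>N$, it has exactly three prime factors. If $k=1$, then $\theta_1(n+2)\le1/2=f_2(n+2)$. If $k=0$, then $f_2(n+2)=3/2$.
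\end{proof}

\section{Fourier approximation}\label{sec:fourier}

From now on $g$ denotes any function of the form
\begin{equation}\label{eq:g}
g(n)=f_i(n)\theta(n\pm2),\qquad i\in\{1,2\},\quad\theta=1\star\lambda\text{ a main-sieve}.
\end{equation}
This includes $g_1$, $g_2$ and, with $\theta=1$, also $g_3$. We call $\alpha$ \emph{major} if it is within $R/N$ of a fraction of denominator at most $R$, and \emph{minor} otherwise.

\subsection{Combinatorial decompositions}

A \emph{type I} function has the form $\sum_{kl=n,\,k\le N^{1/3}}a_k(\log l)^j$ with $j\in\{0,1\}$. A \emph{type II} function has the form
\[
\sum_{kl=n,\ k\sim A,\ l\sim B}a_kb_l,\qquad AB\asymp N,\quad N^{1/3}\ll A\le B.
\]
In both cases the coefficients are bounded by $N^{o(1)}$.

\begin{lemma}\label{le:decomp}
On $(N/4,N]$, the von Mangoldt function $\Lambda$ is a sum of $N^{o(1)}$ functions of type I or II, and $f_2$ is a sum of $N^{o(1)}$ functions of type II.
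\end{lemma}

\begin{proof}
On this interval Vaughan's identity reads $\Lambda=\mu_\le\star\log-(\mu_\le\star\Lambda_\le)\star1+\mu_>\star(\Lambda_>\star1)$, where the subscripts denote truncation at $N^{1/3}$. The first term is of type I, as is the part of the second in which the argument of $\mu_\le\star\Lambda_\le$ is at most $N^{1/3}$. In what remains both variables are $\gg N^{1/3}$, and we split them dyadically.

For $f_2$, split $p_1,p_2,p_3$ dyadically. In the highest of the three ranges the prime is $\gg N^{1/3}$ and $\ll N^{7/8}/y\le N^{2/3}$. Combine the other two primes into one variable.
\end{proof}

\subsection{Minor arcs}

\begin{lemma}\label{le:minor}
If $\alpha$ is minor, then $\widehat g(\alpha)\ll N^{1+o(1)}R^{-1/4}$.
\end{lemma}

\begin{proof}
Put $\Phi(h)=\min\{N/h,\|\alpha h\|^{-1}\}$. If $|\alpha-b/q|\le q^{-2}$ with $(b,q)=1$, then by~\cite[Lemma 2.2]{vaughan} we have $\sum_{h\le T}\Phi(h)\ll(N/q+T+q)\log(2Tq)$ for $1\le T\le N$. Dirichlet's theorem provides such a fraction with $R<q\le N/R$, so
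\begin{equation}\label{eq:Phi}
\sum_{h\le N/R}\Phi(h)\ll N^{1+o(1)}/R.
\end{equation}
We may pass from $f_1$ to $\Lambda$ by partial summation, since higher prime powers contribute $N^{1/2+o(1)}$. By Lemma~\ref{le:decomp}, it is then enough to bound
\[
\Sigma=\sum_d\lambda(d)\sum_{n\in J,\ d\mid n\pm2}F(n)e(-\alpha n)
\]
for $J\subset(N/4,N]$ and $F$ of type I or II. As $d$ is odd, $d\mid kl\pm2$ implies $(kl,d)=1$.

In the type I case, $l$ runs over a progression modulo $d$. Thus $\Sigma\ll N^{o(1)}\sum_{d\le D}\sum_{k\le N^{1/3}}\Phi(dk)$, and~\eqref{eq:Phi} applies.

In the type II case choose $S\in[y,D]$ with $S\asymp AN^{-\eta}$, and fix for each $d$ a factorisation $d=vw$ as in Definition~\ref{def:main}. Let $\Sigma_V$ be the part of $\Sigma$ with $v\sim V$, where $V\ll S$. The Cauchy--Schwarz inequality in the pair $(v,l)$ gives
\[
|\Sigma_V|^2\ll N^{o(1)}VB\sum_{v\sim V}\ \sum_{w_1,w_2\le D/S}\ \sum_{k_1,k_2\sim A}\Bigl|\sum_le\bigl(\alpha(k_1-k_2)l\bigr)\Bigr|.
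\]
Here $v,w_1,w_2$ are odd, and $l\sim B$ runs over an interval subject to $vw_j\mid k_jl\pm2$ for $j=1,2$. If these conditions are soluble, then $k_1\equiv k_2\pmod{v(w_1,w_2)}$, and they confine $l$ to one class modulo $v[w_1,w_2]$. This modulus is $\ll D^2/S\asymp BN^{-\eta}$, so the inner sum has $O(B/(v[w_1,w_2]))$ terms. In particular, the terms with $k_1=k_2$ contribute $\ll N^{o(1)}VAB^2\ll N^{2-\eta+o(1)}$.

Otherwise write $|k_1-k_2|=k'v(w_1,w_2)$ and $t=k'w_1w_2$. Then
\[
v^2t=v[w_1,w_2]\,|k_1-k_2|\le v[w_1,w_2]A\ll N^{1-\eta},
\]
and the inner sum is $O(\Phi(v^2t))$. Each pair $(v,t)$ arises at most $AN^{o(1)}$ times. These terms therefore contribute $\ll N^{1+o(1)}V\max_TZ_T$, where
\[
Z_T=\sum_{v\sim V}\sum_{t\sim T}\Phi(v^2t),\qquad V^2T\le N/R.
\]
For $h_1>h_2\ge1$, the triangle inequality for $\|\cdot\|$ shows that $\min\{\Phi(h_1),\Phi(h_2)\}\le2\Phi(h_1-h_2)$. Moreover, a positive integer $h\le N$ has $N^{o(1)}$ representations as $v^2t$ or as $(v_1-v_2)(v_1+v_2)t$. By Cauchy--Schwarz in $t$, the bound $\Phi(v^2t)\ll N/(V^2T)$ and~\eqref{eq:Phi},
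\[
Z_T^2\ll\frac N{V^2}\sum_{t\sim T}\sum_{v_1,v_2\sim V}\min\{\Phi(v_1^2t),\Phi(v_2^2t)\}\ll\frac{N^{1+o(1)}}{V^2}\sum_{h\le N/R}\Phi(h)\ll\frac{N^{2+o(1)}}{V^2R}.
\]
Hence $|\Sigma_V|^2\ll N^{2+o(1)}R^{-1/2}$, and we sum over dyadic $V$.
\end{proof}

\subsection{The major arc kernel}

Let $\cQ=\{q\ge1:\ q/(q,r)\le R\}$. This set contains every $q\le R$. Its elements are at most $R^2$ and have no prime factor above $R$. Define
\[
K(n)=\frac{\1_{0\le n<H}}H\sum_{q\in\cQ}c_q(n).
\]

\begin{proposition}\label{pr:kernel}
We have $\|g-g*K\|^\wedge\ll N^{1+o(1)}R^{-1/4}$.
\end{proposition}

\begin{proof}
The function $\sum_{q\in\cQ}c_q$ has level $R^2$ and coefficients in $\{0,1\}$. Lemma~\ref{le:level}(ii) gives $\widehat K\ll1$ everywhere, and $\widehat K(\alpha)=1+O(HR/N+R^8/H)=1+O(1/R)$ for major $\alpha$. Now bound $\widehat g\,(1-\widehat K)$, using $\widehat g\ll N^{1+o(1)}$ for major $\alpha$ and Lemma~\ref{le:minor} for minor $\alpha$.
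\end{proof}

\section{The additive problem with pre-sieves}\label{sec:additive}

For an integer $m$, let $\nu_p\le4$ be the number of roots of $n(n+2)(m-n)(m-n+2)$ modulo $p$. All primes dividing $\Pi$ are at least $5$, so
\begin{equation}\label{eq:Vm}
V_m:=\frac1r\prod_{p\mid\Pi}\Bigl(1-\frac{\nu_p}p\Bigr)\gg\frac1{r(\log N)^4}.
\end{equation}

\begin{proposition}\label{pr:additive}
Let $5N/6<m\le N$, and let $a,a'$ be good classes with $a+a'\equiv m\pmod r$. For every defect $\Delta_a$ on $a$,
\[
\rho_a*\rho_{a'}(m)\ge V_mN/10,\qquad \Delta_a*\rho_{a'}(m)\ll\epsilon u^4V_mN.
\]
\end{proposition}

\begin{proof}
Put $w(n)=\1_a(n)\Omega(n)\Omega(m-n)$. Let $Y_j(n)$ count the primes of the $j$th block that divide $n(n+2)(m-n)(m-n+2)$, and let $Y=\sum_jY_j$. By~\eqref{eq:Omega},
\[
\Omega_j(n)\Omega_j(m-n)4^{Y_j}\le\1_{Y_j=0}+\1_{Y_j>sj}16^{Y_j}\le\1_{Y_j=0}+2^{-sj}32^{Y_j}.
\]
The sum of $1/p$ over a block is bounded, so $\E\1_{Y_j=0}\gg1$ and $\E32^{Y_j}\ll1$. By the Chinese remainder theorem,
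\[
\E[w4^Y]\le V_m\prod_{j\ge1}\bigl(1+O(2^{-sj})\bigr)=V_m(1+O(\epsilon)).
\]
The integers with $Y=0$ contribute exactly $V_m$ to this mean. Therefore
\begin{equation}\label{eq:conc}
\E[w\1_{Y=0}]=V_m,\qquad\E[w4^Y\1_{Y\ge1}]\ll\epsilon V_m.
\end{equation}

The functions summed below have level $R^3$, so Lemma~\ref{le:level}(ii) lets us replace their sums by means. The interval $J=I\cap(m-I)$ has length at least $N/6$, and~\eqref{eq:conc} gives
\[
\rho_a*\rho_{a'}(m)\ge\sum_{n\in J}w(n)(1-Y(n))=|J|V_m(1+O(\epsilon))\ge V_mN/10.
\]
With $E$ as in~\eqref{eq:defect}, we also have
\[
\Delta_a*\rho_{a'}(m)\le\sum_{n\in I}w(n)(\epsilon+X(n))E(n)\ll Nu^2\,\E[w(\epsilon+X)2^{W_+}].
\]
On the class $a$, the difference $W_+-X$ counts only primes in $[z,R]$. The last mean thus equals $\E[w(\epsilon+X)2^X]\prod_{z\le p\le R}(1+2/p)$. This is $O(\epsilon V_mu^2)$ by~\eqref{eq:conc}, since $X\le Y$.
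\end{proof}

\section{From Chen primes to rough numbers}\label{sec:model}

\subsection{Character sums}

Characters of conductor above $P$ are handled by the large sieve, and the others by Gallagher's theorem.

\begin{lemma}[Large conductors]\label{le:large}
For $i\in\{1,2\}$,
\[
\sum_{k\le N^{1/2}/P}\frac1{\varphi(k)}\sum_{\substack{\chi\bmod k\\\cond\chi>P}}\max_J\Bigl|\sum_{n\in J}f_i(n)\chi(n)\Bigr|\ll\frac{N^{1+o(1)}}P.
\]
\end{lemma}

\begin{proof}
For $1\le T\le N^{1/2}$, the estimate
\begin{equation}\label{eq:LS}
\asum_{\cond\chi\le T}\ \max_{J\subset(N/4,N]}\Bigl|\sum_{n\in J}F(n)\chi(n)\Bigr|\ll N^{o(1)}\bigl(N+N^{5/6}T+N^{1/2}T^2\bigr)
\end{equation}
holds for $F=\Lambda$ by Vaughan's mean value theorem. It holds for $F$ of type II because the bilinear large sieve inequality bounds the left side by $N^{o(1)}(AB(A+T^2)(B+T^2))^{1/2}$. Both results are in~\cite[Chapter 28]{davenport}.

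It follows that~\eqref{eq:LS} holds for $F(n)=f_i(n)\1_{(n,\ell)=1}$, uniformly in $\ell\le N^{1/2}$. For $i=1$ the coprimality condition is vacuous and we use partial summation. For $i=2$ we use Lemma~\ref{le:decomp} and absorb the condition into the coefficients.

Now write $k=\ell\cond\chi$, split the conductor into ranges $\cond\chi\sim T$, and use $1/\varphi(k)\ll N^{o(1)}/(\ell T)$. The sum in the lemma is at most $N^{o(1)}$ times the maximum of $N/T+N^{5/6}+N^{1/2}T$ over $P\le T\le N^{1/2}/P$.
\end{proof}

\begin{lemma}[Small conductors]\label{le:small}
For $i\in\{1,2\}$ there are a function $\fd_i(t)=\fd_i+O(1/\log N)$ on $(N/4,N]$ and numbers $\epsilon_\chi\ge0$, indexed by the primitive $\chi$ of conductor at most $P$, such that $\sum_\chi\epsilon_\chi\ll\epsilon$ and
\[
\Bigl|\frac{\log N}H\sum_{n\in J}f_i(n)\chi(n)-\frac1H\int_J\xi_\chi(t)\fd_i(t)\dd t\Bigr|\le\kappa_0\epsilon_\chi
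\]
for every $J\subset(N/4,N]$ of length $H$.
\end{lemma}

\begin{proof}
Let $\pi_\chi$ be the measure with mass $\chi(p)$ at each prime $p$, and let $\li_\chi$ be the measure $\xi_\chi(t)\dd t/\log t$. In the exceptional case $(1-\tbeta)\log Q\ll\kappa_0$ by~\eqref{eq:kappa}, and otherwise $\kappa_0\asymp1$. So Lemma~\ref{le:gal} and partial summation give
\begin{equation}\label{eq:galp}
\asum_{\cond\chi\le P}\ \max_{\substack{J\subset[x/4,x]\\|J|\le x/R^2}}|\pi_\chi(J)-\li_\chi(J)|\ll\frac{\epsilon\kappa_0x}{R^2\log N}\qquad(N^{1/8}\le x\le N).
\end{equation}
Taking $x=N$ proves the case $i=1$, with $\fd_1(t)=\log N/\log t$.

For $i=2$, the sum $4\sum_{n\in J}f_2(n)\chi(n)$ is the measure of
\[
\{(t_1,t_2,t_3):\ t_1t_2t_3\in J,\ t_1\ge N^{1/8},\ t_2,t_3\ge y\}
\]
under $\pi_\chi\times\pi_\chi\times\pi_\chi$. Replace the three factors by $\li_\chi$ one at a time. When two coordinates $t,t'$ are fixed, the third ranges over the empty set or over an interval as in~\eqref{eq:galp} with $x=N/(tt')$. All the measures are dominated by $\pi_{\chi_0}+\li_{\chi_0}$, against which $1/t$ has bounded integral over $[N^{1/8},N]$. Hence the total error, maximised over $J$ and then summed over $\chi$, is $O(\epsilon\kappa_0H/\log N)$.

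Finally, $\xi_\chi(t_1)\xi_\chi(t_2)\xi_\chi(t_3)=\xi_\chi(t_1t_2t_3)$. Substituting $t_1=N^{v_1}$, $t_2=N^{v_2}$ and $t=t_1t_2t_3$ gives the stated main term, where $\fd_2(t)$ is obtained from~\eqref{eq:d2} on replacing $1-v_1-v_2$ by $\log t/\log N-v_1-v_2$.
\end{proof}

\subsection{The major arc approximant}

Put
\[
\cL_t(n)=\frac r{\varphi(r)\log N}\sum_{q\mid\Pi,\ q\le t}\frac{\mu(q)c_q(n)}{\varphi(q)}.
\]
Taking absolute values and extending the sum to all $q\mid\Pi$ shows that $\cL_t\ll2^{W_\pm}$. If $(n,\Pi)=1$, then $c_q(n)=\mu(q)$, so $\cL_R(n)$ equals the constant
\begin{equation}\label{eq:L}
\cL:=\frac r{\varphi(r)\log N}\sum_{q\mid\Pi,\ q\le R}\frac1{\varphi(q)}\ge\frac1{\log N}\sum_{k<z}\frac1k\ge\frac1u.
\end{equation}
For the first inequality, group the integers $k<z$ according to $q=(k,\Pi)$.

\begin{proposition}\label{pr:major}
Let $g$ be as in~\eqref{eq:g}. There are a real function $M$ and a function $E\ge0$ of level $R^2$, with $E\ll u^22^{W_\pm}$ on $\Z$, such that the following hold.
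\begin{enumerate}
\item[(i)] If $N/3<n\le N$ and $(n,r)=1$, then $M(n)\ll E(n)$. If also $(n,\Pi)=1$, then
\[
M(n)=\fd_i\cV(\theta)\cL+O(\epsilon E(n)).
\]
\item[(ii)] Let $\sigma$ have period $r\Pi$ and level $z^{5s}$, with $|\sigma|\le4^{W_\pm}$. Then $\1_J\sigma g\approx\1_J\sigma\kappa M$ for every $J\subset(N/3,N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Expansion in characters.} For a character $\chi$ and $n\in\Z$ define
\[
C_\chi(d,q;n)=\E^*_v\bigl[\overline\chi(v)\1_{d\mid v\pm2}\,c_q(n-v)\bigr],\qquad S_\chi(n)=\frac1{\log N}\sum_d\sum_{q\in\cQ}\lambda(d)C_\chi(d,q;n).
\]
The number $C_\chi(d,q;n)$ depends only on the primitive character inducing $\chi$, and by orthogonality it vanishes unless $\cond\chi\mid dq$. Its modulus is at most $q/\varphi(d)\le R^4/\varphi(dq)$.

Let $N/3<n\le N$ and $J_n=(n-H,n]$. If $f_i(v)\ne0$ and $d\mid v\pm2$, then $(v,dq)=1$ for all $q\in\cQ$. Expanding $\1_{d\mid v\pm2}\,c_q(n-v)$ in characters modulo $dq$ therefore gives
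\[
g*K(n)=\frac1H\sum_d\sum_{q\in\cQ}\lambda(d)\sum_{\chi\bmod dq}C_\chi(d,q;n)\sum_{v\in J_n}f_i(v)\chi(v).
\]
Since $dq\le DR^2\le N^{1/2}/P$, Lemma~\ref{le:large} shows that the conductors above $P$ contribute $O(R^8N^{o(1)}/P)$. Replace each remaining character by the primitive one inducing it. This changes the sum over $v$ by $O(N^{7/8})$, because $f_i$ is bounded and supported on $N^{1/8}$-rough numbers. The total change is $O(P^2R^6N^{-1/8+o(1)})$. Hence
\begin{equation}\label{eq:expand}
g*K(n)=\asum_{\cond\chi\le P}S_\chi(n)\,\frac{\log N}H\sum_{v\in J_n}f_i(v)\chi(v)+O(1/R).
\end{equation}

\textbf{The trivial bound.} Let $\chi=\prod_p\chi_p$ be primitive, where $\chi_p$ has conductor a power of $p$, and put
\[
\psi_p(v)=\frac p{p-1}\1_{p\nmid v}\,\overline{\chi_p}(v)\1_{(d,p)\mid v\pm2},\qquad\psi_p^{(k)}(n)=\E_v\bigl[\psi_p(v)c_{p^k}(n-v)\bigr].
\]
Thus $\psi_p^{(k)}$ is the part of the Fourier expansion of $\psi_p$ with denominators exactly $p^k$. By the Chinese remainder theorem,
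\begin{equation}\label{eq:euler}
C_\chi(d,q;n)=\prod_p\psi_p^{(k_p)}(n)\qquad\text{for }q=\prod_pp^{k_p}.
\end{equation}
Let $p^j=\max\{p,\cond\chi_p\}$. Then $\psi_p$ has period $p^j$. If $j\ge2$, it sums to zero over each class modulo $p^{j-1}$, as $\chi_p$ is primitive. Consequently
\begin{equation}\label{eq:local}
\psi_p^{(0)}=\E\psi_p,\qquad\psi_p^{(j)}=\psi_p-\E\psi_p,\qquad\psi_p^{(k)}=0\quad(k\ne0,j).
\end{equation}
If $p\nmid d$, then $\E\psi_p$ is $1$ or $0$ according as $\chi_p$ is trivial or not. If $p\mid d$, then $|\E\psi_p|\le1/(p-1)$. So for every $n\in\Z$,
\[
\sum_{k\ge0}|\psi_p^{(k)}(n)|\le\begin{cases}\frac p{p-1}(1+\1_{p\mid n})&\text{if }p\nmid d,\\[2pt] \frac2{p-1}+\frac p{p-1}\1_{p\mid n\pm2}&\text{if }p\mid d.\end{cases}
\]

Let $E_\chi(n)$ be the sum defining $S_\chi(n)$ with every term replaced by its modulus. It has level $R^2$, since the term indexed by $q$ has period $q$. Primes below $z$ do not divide $d$, and primes above $R$ do not divide $q$. Bounding the sum over $d$ and $q$ by an Euler product, we get
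\[
E_\chi(n)\le\frac{2^{W_\pm(n)}}{\log N}\prod_{p<z}\Bigl(1+\frac1{p-1}\Bigr)\prod_{z\le p\le N}\Bigl(1+\frac3{p-1}\Bigr)\ll u^22^{W_\pm(n)}.
\]
With the numbers $\epsilon_\chi$ of Lemma~\ref{le:small}, we may therefore take
\[
E=1+E_{\chi_0}+\epsilon^{-1}\sum_\chi\epsilon_\chi E_\chi.
\]

\textbf{The main term.} Let $N/3<n\le N$ with $(n,r)=1$, and suppose $\cond\chi\mid r$. By~\eqref{eq:local}, only those $q$ contribute to $S_\chi$ that have the form $q_0q'$ with $q_0\mid r$ and with $q'$ squarefree and coprime to $r$. Such a $q$ lies in $\cQ$ exactly when $q'\le R$. The sum over $q_0$ is thus complete, and it produces the factor $\prod_{p\mid r}\psi_p(n)=\overline\chi(n)r/\varphi(r)$.

Write $q'=q_1k$ with $q_1\mid\Pi$ and $k$ being $z$-rough. A prime $p\mid q_1$ contributes $\psi_p(n)-1=-c_p(n)/(p-1)$ to~\eqref{eq:euler}. Separating $k=1$, for which $C_{\chi_0}(d,1;n)=1/\varphi(d)$, we obtain
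\[
S_\chi(n)=\overline\chi(n)\bigl(\cV(\theta)\cL_R(n)+S'(n)\bigr),
\]
where $S'$ is the real function on $\Z$ given by
\[
S'(n)=\sum_{\substack{1<k\le R\\k\ z\text{-rough}}}\mu^2(k)\cL_{R/k}(n)\sum_d\lambda(d)C_{\chi_0}(d,k;n).
\]
Also $|\cV(\theta)\cL_R(n)|\le E_{\chi_0}(n)$, because $\cV(\theta)\cL_R(n)$ is a subsum of $S_{\chi_0}(n)$.

For $t\in J_n$ we have $t^{\tbeta-1}-N^{\tbeta-1}\ll(1-\tbeta)N^{\tbeta-1}\le\kappa_0/\log N$, by the inequality $xe^{-x}\le1-e^{-x}$. Inserting Lemma~\ref{le:small} into~\eqref{eq:expand} and using~\eqref{eq:kappa}, we find
\begin{align*}
g*K(n)&=\frac{S_{\chi_0}(n)}H\int_{J_n}\bigl(1-\tchi(n)t^{\tbeta-1}\bigr)\fd_i(t)\dd t+O(\kappa_0\epsilon E(n))\\
&=\kappa(n)\bigl(\fd_i\cV(\theta)\cL_R(n)+\fd_iS'(n)+O(\epsilon E(n))\bigr).
\end{align*}
So (i) holds for $M=(g*K)/\kappa-\fd_iS'$.

\textbf{The Fourier error.} We have $g-\kappa M=(g-g*K)+\fd_i\kappa S'$. Note that $\E8^{W_\pm}\le\prod_{p\le R}(1+14/p)=N^{o(1)}$. Lemma~\ref{le:level}(i) and Proposition~\ref{pr:kernel} give
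\[
\|\1_J\sigma(g-g*K)\|^\wedge\ll z^{10s}N^{1+o(1)}R^{-1/4}\le N^{1+o(1)}/z.
\]
It remains to show that $\1_J\sigma\kappa S'\approx0$. Opening the Ramanujan sum, we have
\[
\sum_d\lambda(d)C_{\chi_0}(d,k;n)=\asum_{b\bmod k}e(bn/k)\sum_d\lambda(d)\,\E^*_v\bigl[\1_{d\mid v\pm2}\,e(-bv/k)\bigr].
\]
For squarefree $k$, each prime dividing $dk$ contributes a factor of modulus $1/(p-1)$ to the last mean. Since $k\ge z$, the coefficient of $e(bn/k)$ has modulus at most
\[
\sum_{d\le D}\frac{\mu^2(d)}{\varphi([d,k])}\ll\frac{\tau(k)\log N}{\varphi(k)}\le\frac{N^{o(1)}}z.
\]
In $\sigma\kappa S'$ this exponential is multiplied by $\sigma\kappa\cL_{R/k}$, which has period $r\Pi$ and Fourier coefficients $\ll\E8^{W_\pm}=N^{o(1)}$. All $k$ are coprime to $r\Pi$, so distinct fractions $b/k$ give disjoint sets of frequencies. Every Fourier coefficient of $\sigma\kappa S'$ is therefore at most $N^{o(1)}/z$. As this function has level $z^{5s}rR\le R^2$, Lemma~\ref{le:level}(ii) completes the proof.
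\end{proof}

\subsection{A model for the Chen primes}

\begin{proposition}\label{pr:model}
For each good class $a$ there are a defect $\Delta_a$ on $a$ and a real function $G_a\approx0$ such that
\[
h_a\ge\kappa(a)\Bigl(\frac{\rho_a}{20u^2}-\Delta_a\Bigr)+G_a.
\]
\end{proposition}

\begin{proof}
Let $M_j,E_j$ be the functions that Proposition~\ref{pr:major} attaches to $g_j$. Part (ii) of that proposition applies to $g_1$ with $\sigma=\1_a\Omega$, to $g_2$ with $\sigma(n)=(\1_a\Omega)(n-2)$, and to $g_3$ with $\sigma=\1_a\Omega X$. Together with Proposition~\ref{pr:chen}(ii), it gives $h_a\ge\1_I\1_a\Omega T+G_a$, where $G_a\approx0$ and
\[
T(n)=\kappa(a)M_1(n)-\kappa(a+2)M_2(n+2)-\kappa(a)X(n)M_3(n).
\]
Put $E(n)=C(E_1(n)+E_2(n+2)+E_3(n))$ with a large absolute constant $C$. Since $W_-(n+2)=W_+(n)$, this function defines a defect $\Delta_a$ by~\eqref{eq:defect}.

Let $n\in I$ lie in the class $a$, and recall that $\kappa(a+2)\le\kappa(a)$. We use Proposition~\ref{pr:major}(i). If $X(n)\ge1$, it gives $T(n)\ge-\kappa(a)X(n)E(n)$. If $X(n)=0$, then $\Omega(n)=1$, and with Proposition~\ref{pr:chen}(i) and~\eqref{eq:L} it gives
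\[
T(n)\ge\kappa(a)\Bigl(\cL\bigl(\cV(\theta_1)-\fd_2\cV(\theta_2)\bigr)-\epsilon E(n)\Bigr)\ge\kappa(a)\Bigl(\frac1{20u^2}-\epsilon E(n)\Bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{sec:final}

We first choose the residue classes of the two summands.

\begin{lemma}\label{le:classes}
If $m\equiv4\pmod6$, there are good classes $a,a'$ with $a+a'\equiv m\pmod r$ and $\kappa(a')\ge1$.
\end{lemma}

\begin{proof}
Take $a'=m-a$. Choose $a\equiv5\pmod6$ so that $a(a+2)a'(a'+2)$ is coprime to $r$. This is possible because at most four classes are excluded modulo each prime $p\ge5$. Outside the exceptional case $\kappa=1$, and we are done.

In the exceptional case it suffices to arrange in addition that $\tchi(a')=-1$, and that either $\tchi(a)=-1$ or $\tchi(a+2)=1$. Lemma~\ref{le:gal} gives $\tr\gg\log Q$. The conductor of a quadratic character divides $8$ times an odd squarefree number, so some prime $\ell\ge19$ divides $\tr$ exactly once. The component of $\tchi$ at $\ell$ is the Legendre symbol.

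We keep $a$ fixed modulo $r/\ell$ and vary it modulo $\ell$. Choose $b\in\{0,2\}$ with $\ell\nmid m+b$. For any signs $e_1,e_2$,
\[
\sum_{a\bmod\ell}\Bigl(1+e_1\Bigl(\frac{a+b}\ell\Bigr)\Bigr)\Bigl(1+e_2\Bigl(\frac{m-a}\ell\Bigr)\Bigr)=\ell-e_1e_2\Bigl(\frac{-1}\ell\Bigr)>16.
\]
The excluded classes contribute at most $16$. We can therefore prescribe both $\tchi(a+b)$ and $\tchi(a')$ while keeping the coprimality condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Consider the integers $m\in(5N/6,N]$ in one class modulo $r$ with $m\equiv4\pmod6$, and take $a,a'$ from Lemma~\ref{le:classes}. Apply Proposition~\ref{pr:model} to both classes. By Lemma~\ref{le:parseval}, all but $N^{1+o(1)}/z$ of these $m$ satisfy
\[
|G_{a'}*\rho_a(m)|+|G_a*h_{a'}(m)|\le2Nz^{-1/2}\le\epsilon\kappa_0V_mN.
\]
The last step uses~\eqref{eq:kappa}, \eqref{eq:Vm} and $r\le z^{1/10}$. Fix such an $m$.

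Convolve the lower bound for $h_{a'}$ with $\rho_a\ge0$. Proposition~\ref{pr:additive} and $\kappa(a')\ge1$ give
\[
\rho_a*h_{a'}(m)\ge\kappa(a')\Bigl(\frac1{200u^2}-O(\epsilon u^4)\Bigr)V_mN\ge\frac{V_mN}{400u^2}.
\]
Next convolve the lower bound for $h_a$ with $h_{a'}$. Since $0\le h_{a'}\le\rho_{a'}$, Proposition~\ref{pr:additive} now gives
\[
h_a*h_{a'}(m)\ge\kappa(a)\Bigl(\frac{\rho_a*h_{a'}(m)}{20u^2}-O(\epsilon u^4V_mN)\Bigr)\ge\kappa(a)\Bigl(\frac1{8000u^4}-O(\epsilon u^4)\Bigr)V_mN>0.
\]
In both displays we used that $\epsilon u^8\le s^{64}e^{-c_2s/8}$ is small once $s$ is a large enough absolute constant. Hence $m$ is a sum of two Chen primes.

Summing over the classes modulo $r$, the number of exceptions in $(5N/6,N]$ is at most $rN^{1+o(1)}/z\le Nz^{-1/2}\le N^{1-\delta}$ for large $N$, where $\delta=1/(2s^8)$. Applying this with $(5/6)^jN$ in place of $N$ and summing over $j$ proves the theorem. Every estimate used is effective, so $\delta$ and the implied constant are too.
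\end{proof}

\end{document}
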